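\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\f}{\varphi}
\newcommand{\of}{\overline{\varphi}}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dist}{dist}

\title{\bf Drift by packets of homoclinic loops:\\
a short proof of Arnold diffusion in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Berti, Biasco and Bolle proved that rotators coupled to a pendulum by a
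trigonometric polynomial of size $\mu$ can drift along any non-resonant path in
time $O(|\ln\mu|/\mu)$, under a condition on the Poincar\'e--Melnikov primitive.
We give a short, self-contained proof of this theorem. The loops of the pendulum
are grouped in packets, each of which acts as a single loop with a much larger
splitting. The orbit is then obtained from one constrained minimization and two
comparisons of values of the action. No ergodization time, no implicit function
theorem and no estimate on the derivatives of a reduced functional is needed.

\medskip
\noindent Keywords: Arnold diffusion, diffusion time, direct methods,
Poincar\'e--Melnikov primitive.

\noindent AMS subject classification: 37J40, 37J45.

\section{Introduction and main results}

In a nearly integrable Hamiltonian system with more than two degrees of freedom
the actions may change by an amount of order one, however small the perturbation
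is. This instability was discovered by Arnold \cite{Arn}. For a priori unstable
systems, whose unperturbed part already contains a pendulum, one can ask how the
time $T_d$ needed for such a change depends on the size $\mu$ of the perturbation.

Chierchia and Gallavotti \cite{CG} constructed drifting orbits along transition
chains of KAM tori, with an exponentially large bound on $T_d$. Bessi \cite{Bs}
found the orbits of Arnold's example as local minima of the action. In that
example his method gives $T_d=O(\mu^{-2})$, see Bernard \cite{Be1}; polynomial
bounds for more general systems are in \cite{BCV}. The order $|\ln\mu|/\mu$,
conjectured by Lochak \cite{Lo}, was reached by Berti and Bolle \cite{BB} for
isochronous systems and by Berti, Biasco and Bolle \cite{BBB} for non-isochronous
ones. An account of these developments is given in \cite{Be2}. Later Treschev
\cite{Tr1,Tr2} and Davletshin and Treschev \cite{DT} obtained the same speed for
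generic perturbations of a wider class of systems, through a detailed analysis of
the separatrix map. A softer mechanism, based on the scattering map and on
Poincar\'e recurrence, is due to Gidea, de la Llave and Seara \cite{GLS}; it is
qualitative and does not bound $T_d$.

The aim of this paper is to give an elementary proof of the main theorem of
\cite{BBB}. Let $\T=\R/2\pi\Z$ and consider the Hamiltonian
\[
{\cal H}_\mu=\frac{|I|^2}{2}+\frac{p^2}{2}+(\cos q-1)
+\mu f(\f,q,t)+\mu^2\widetilde f(\f,q,t),
\qquad (I,p)\in\R^{d}\times\R,
\]
where $f$ and $\widetilde f$ are smooth real functions on $\T^d\times\T\times\T$,
and
\[
f(\f,q,t)=\sum_{|(n,l)|\le N}f_{n,l}(q)\,e^{{\rm i}(n\cdot\f+lt)} .
\]
The function $\widetilde f$ is arbitrary and may be zero. The equations of motion
are $I=\dot\f$, $p=\dot q$ and
\begin{equation}\label{eq:motion}
\ddot\f=-\mu\,\partial_\f(f+\mu\widetilde f),\qquad
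\ddot q=\sin q-\mu\,\partial_q(f+\mu\widetilde f).
\end{equation}
The small divisor of a frequency $\om\in\R^d$ and the resonant web are
\[
\beta(\om):=\min_{0<|(n,l)|\le N}|n\cdot\om+l|,\qquad
{\cal D}_N:=\{\om\in\R^d\mid\beta(\om)=0\}.
\]
Let $q_0(t)=4\arctan e^t$ be the separatrix of the pendulum and put
$g(\f,q,t):=f(\f,q,t)-f(\f,0,t)$. The Poincar\'e--Melnikov primitive is the
continuous function
\[
\Gamma(\om,\theta,\f):=-\int_\R g\big(\f+\om s,\,q_0(s),\,\theta+s\big)\,ds .
\]

\begin{theorem}[Berti, Biasco and Bolle {\cite[Theorem 1.1]{BBB}}]\label{thm:BBB}
Let $\gamma:[0,L]\to\R^d\setminus{\cal D}_N$ be a smooth embedded path from
$\om_I$ to $\om_F$. Suppose that $\Gamma(\om,\cdot,\cdot)$ has a non-degenerate
local minimum for each $\om$ on $\gamma$. Then there is a constant $C(\gamma)$
such that, for every $\eta>0$ and all sufficiently small $\mu>0$, some solution
of \eqref{eq:motion} and some times $\tau_1<\tau_2$ satisfy
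\[
I(\tau_1)=\om_I+O(\mu),\qquad I(\tau_2)=\om_F+O(\mu),\qquad
\tau_2-\tau_1\le C(\gamma)\frac{|\ln\mu|}{\mu},
\]
and $\dist(I(t),\gamma([0,L]))<\eta$ for all $t\in[\tau_1,\tau_2]$.
\end{theorem}

The same paper shows, by a separate argument that we do not revisit, that this
time is optimal for analytic perturbations. Our proof of Theorem \ref{thm:BBB}
gives the following stronger statement at no extra cost.

\begin{theorem}\label{thm:main}
Let $K\subset\R^d$ be compact, and suppose that $\Gamma(\om,\cdot,\cdot)$ has a
strict local minimum for each $\om\in K$. There are $C_*=C_*(K,f)$ and
$\mu_*=\mu_*(K,f,\widetilde f)>0$ with the following property. Let
$0<\mu\le\mu_*$ and let $\gamma:[0,L]\to K$ be a $1$-Lipschitz path on which
$\beta\ge C_*\sqrt{\mu|\ln\mu|}$. Then some solution of \eqref{eq:motion} and
some times $\tau_1<\tau_2$ satisfy
\[
I(\tau_1)=\gamma(0),\qquad I(\tau_2)=\gamma(L),\qquad
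\tau_2-\tau_1\le C_*(L+1)\frac{|\ln\mu|}{\mu},
\]
and $\dist(I(t),\gamma([0,L]))\le C_*\sqrt{\mu|\ln\mu|}$ for all
$t\in[\tau_1,\tau_2]$.
\end{theorem}

Thus the minima may be degenerate and the end frequencies are attained exactly.
Moreover, if the hypothesis on $\Gamma$ holds up to the resonant web, the orbit
can approach the web to a distance of order $\sqrt{\mu|\ln\mu|}$ without slowing
down. For comparison, \cite[Theorem 6.1]{BBB} reaches the distance $\mu^a$,
$a<1/4$, in time $O(\mu^{-1-a})$.

\medskip
The idea of the proof is best explained starting from Bessi's scheme. Each loop
of the pendulum along its separatrix creates a well of depth of order $\mu$ for
the action. Displacing the rotators by $O(1)$ in a time $S$ costs an action of
order $1/S$. Hence, if consecutive loops are a time $S\gg1/\mu$ apart, each loop
stays in its own well, and the frequency can be changed by $1/S$ from one loop to
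the next. The drift takes a time of order $S^2$, that is, $\mu^{-2}$ at best.

In \cite{BBB} the time between loops is shortened to about $|\ln\mu|$, and this
is the source of most of the work. The linear flow must now bring the rotators to
each well unaided, which calls for bounds on ergodization times and for a special
treatment of high order resonances. Neighbouring loops interact strongly, which
is handled by a Lyapunov--Schmidt reduction, a $C^1$ expansion of the reduced
functional and an a priori estimate on its minimizers.

We keep Bessi's long transitions and {\it deepen the wells} instead. By the
pigeonhole principle, a linear flow of any frequency, resonant or not, returns
$k$ times close to its starting point, at times at least $|\ln\mu|$ apart, within
a time $\ell=O(k|\ln\mu|)$. A {\it packet} of $k$ loops placed at these times
creates a well of depth of order $k\mu$. The packet moves as a rigid body as long
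as the cost $1/\ell$ of deforming it is much larger than $k\mu$, and this allows
$k$ of order $(\mu|\ln\mu|)^{-1/2}$. Bessi's scheme, applied to packets, then
needs only $S$ of order $1/(k\mu)$, and the drift takes a time of order
\[
S^2\approx (k\mu)^{-2}\approx|\ln\mu|/\mu .
\]

We have not found this use of packets in the literature. The other ingredients
are known. Minimizing under constraints that turn out to be inactive goes back to
Mather \cite{Ma} and Bessi \cite{Bs}. The coordinates $(b,c)$ of Lemma
\ref{lem:well}, the linear boundary terms in \eqref{eq:A} and the function $F$ of
Lemma \ref{lem:rot} are taken from \cite{BBB}. The completion of the square in
\eqref{eq:square} is the trick of Bogomol'nyi \cite{Bo}. No result of these
papers is used in the proof.

Section \ref{sec:pseudo} constructs the packets and Section \ref{sec:var} sets up
the minimization. Section \ref{sec:approx} estimates the action. Section
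\ref{sec:orbit} shows that the minimizer is a true orbit and proves both theorems.

\medskip
\noindent{\bf Notations:} Angles are lifted to real variables. The letter $C$
denotes positive constants that depend only on $f$ and $d$; in particular they do
not depend on the parameter $\delta$ introduced below. We always assume that
$\mu$ is small in terms of $\delta$, $f$ and $\widetilde f$. The symbol
$o(\cdot)$ refers to $\mu\to0$ with $\delta,f,\widetilde f$ fixed, and is uniform
in everything else.

\section{The pseudo-diffusion orbit}\label{sec:pseudo}

Let $K$ be as in Theorem \ref{thm:main}. We first put the hypothesis on $\Gamma$
in a uniform form. Below, $b$ is a delay of the pendulum and $c$ is a
displacement of the rotators.

\begin{lemma}\label{lem:well}
There is $\kappa>0$ such that for each $\om\in K$ one can choose
$(\theta^\om,\f^\om)\in\R\times\R^d$ and $a^\om,r^\om\in(0,1]$ for which
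$G^\om(b,c):=\Gamma(\om,\theta^\om+b,\f^\om+\om b+c)$ satisfies
\begin{align}
G^\om(b,c)&>G^\om(0,0)+\kappa &&\text{if } |b|\le a^\om,\ |c|=r^\om,
\label{eq:well1}\\
G^\om(b,c)&>G^\om(0,c)+\kappa &&\text{if } |b|= a^\om,\ |c|\le r^\om.
\label{eq:well2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\om$ and let $(\theta^\om,\f^\om)$ be a strict local minimum point. Choose
$a\le1$ such that $G^\om>G^\om(0,0)$ on $\{|b|\le a,\ |c|\le a\}\setminus\{(0,0)\}$.
By continuity there is $r\le a$ such that $G^\om(\pm a,c)>G^\om(0,c)$ for
$|c|\le r$. By compactness \eqref{eq:well1} and \eqref{eq:well2} hold with some
$\kappa>0$. The same $\theta^\om,\f^\om,a,r,\kappa$ serve for all frequencies in
a neighbourhood of $\om$, and finitely many such neighbourhoods cover $K$.
\end{proof}

\noindent{\bf The scales.}
Let $\delta\in(0,1/2]$ be a parameter, to be fixed in Section \ref{sec:orbit}.
Cover $\T^d$ by $\nu=\nu(\delta)$ sets of diameter at most $\delta$. Put
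$\Lambda:=|\ln\mu|$, let $T$ be the least multiple of $2\pi$ with $T\ge3\Lambda$,
and define
\[
k:=\Big\lfloor\sqrt{\frac{\delta}{\nu\mu T}}\Big\rfloor,\qquad
\ell:=\nu kT,\qquad S:=\frac1{\delta k\mu}.
\]
Then
\begin{equation}\label{eq:scales}
k\mu\,\ell\le\delta,\qquad \ell\le\delta^2S\le\frac S4,\qquad
S=(1+o(1))\sqrt{\frac{3\nu}{\delta^3}}\,\sqrt{\frac{\Lambda}{\mu}} .
\end{equation}
From now on $\gamma:[0,L]\to K$ is a $1$-Lipschitz path on which
\begin{equation}\label{eq:nonres}
\beta\ge\mu S .
\end{equation}

\noindent{\bf The rotators.}
Let $m:=\lfloor LS\rfloor+1$ and $\om_j:=\gamma(jL/m)$ for $0\le j\le m$, so that
$|\om_{j+1}-\om_j|\le1/S$. Write $G_j,a_j,r_j$ for
$G^{\om_j},a^{\om_j},r^{\om_j}$. We choose inductively points
$(t_j,\f_j)\in(\theta^{\om_j},\f^{\om_j})+2\pi\Z^{d+1}$, with associated lines
$\of_j(t):=\f_j+\om_j(t-t_j)$, in such a way that
\[
S\le t_{j+1}-t_j\le S+2\pi,\qquad |\f_{j+1}-\of_j(t_{j+1})|\le\pi\sqrt d .
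\]
This only requires rounding to a nearby lattice point. The $j$-th {\it window} is
\[
W_j:=[\,t_j-T/2,\ t_j-T/2+\ell\,].
\]
Consecutive windows are separated by a {\it gap} of length at least $S/2$. All
points of $W_j\cup W_{j+1}$ are within $2S$ of $t_{j+1}$, hence
\begin{equation}\label{eq:lines}
|\of_{j+1}-\of_j|\le\pi\sqrt d+2\qquad\text{on } W_j\cup W_{j+1}.
\end{equation}
Let $\tau_1$ be the left end of $W_0$ and $\tau_2$ the right end of $W_m$. Then
\begin{equation}\label{eq:time}
\tau_2-\tau_1\le 2S(m+1)\le4(L+1)S^2 .
\end{equation}

\noindent{\bf The packets.}
Among the $\nu k$ points $nT\om_j\in\T^d$, $0\le n<\nu k$, at least $k$ lie in
the same set of our cover. Subtracting the smallest of their indices from each of
them, we find $k$ integers $n\in[0,\nu k)$, including $0$, such that
$\dist(nT\om_j,2\pi\Z^d)\le\delta$. The corresponding times $t_j+nT$ form the
$j$-th {\it packet}.

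List the times of all the packets as $\theta_1<\dots<\theta_M$, where $M=(m+1)k$,
and let $P_j$ be the set of indices of the $j$-th packet. Since $T\in2\pi\Z$, for
$i\in P_j$ we have
\begin{equation}\label{eq:return}
\theta_i\in\theta^{\om_j}+2\pi\Z,\qquad
\dist\big(\of_j(\theta_i),\,\f^{\om_j}+2\pi\Z^d\big)\le\delta .
\end{equation}
The intervals $U_i:=[\theta_i-T/2,\theta_i+T/2]$ have disjoint interiors, and
$U_i\subset W_j$ for $i\in P_j$. We also put $\theta_0:=\tau_1$,
$\theta_{M+1}:=\tau_2$ and $J_i:=[\theta_i,\theta_{i+1}]$ for $0\le i\le M$. The
length of each $J_i$ lies between $T/2$ and $2S$.

\medskip
\noindent{\bf The pendulum.}
The function $V(q):=2|\sin(q/2)|$ is $1$-Lipschitz, $V^2/2=1-\cos q$, and
$\dot q_0=V(q_0)$. Since $g$ vanishes for $q\in2\pi\Z$,
\begin{equation}\label{eq:g}
|g(\f,q,t)|+|\partial_\f g(\f,q,t)|\le C\,V(q).
\end{equation}
The {\it defect} of a path $q(t)$ is $e_q:=\dot q-V(q)$.

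Let $\sigma$ be the continuous function equal to $q_0$ for $|t|\le\Lambda-1$, to
$0$ for $t\le-\Lambda$, to $2\pi$ for $t\ge\Lambda$, and affine on the two
remaining intervals. Since $q_0(-t)=2\pi-q_0(t)\le4e^{-t}$ and $e^{-\Lambda}=\mu$,
\begin{equation}\label{eq:sigma}
|\dot\sigma(t)|+V(\sigma(t))\le Ce^{-|t|},\qquad
\int_\R e_\sigma^2\le C\mu^2,\qquad \int_\R|\sigma-q_0|\le C\mu .
\end{equation}
For a vector of delays $b\in[-1,1]^M$ we define
\[
Q_b(t):=\sum_{i=1}^M\sigma(t-\theta_i-b_i).
\]
On $U_i$ we have $Q_b(t)=2\pi(i-1)+\sigma(t-\theta_i-b_i)$, and outside the
intervals $U_i$ we have $Q_b\in2\pi\Z$. The {\it pseudo-diffusion orbit} is the
pair $(\of,Q_0)$, where $\of$ is continuous, equal to $\of_j$ on each $W_j$, and
affine on the gaps.

\section{The variational setting}\label{sec:var}

Let $X$ be the set of paths $(\f,q)\in H^1([\tau_1,\tau_2];\R^{d}\times\R)$ such
that $q(\tau_1)=0$, $q(\tau_2)=2\pi M$ and, for $0\le j\le m$,
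\begin{align}
&|\f(t)-\of_j(t)|\le r_j &&\text{for all } t\in W_j,\label{eq:con1}\\
&q(\theta_i)=2\pi(i-1)+q_0(-b_i)\ \text{ with }\ |b_i|\le a_j
&&\text{for all } i\in P_j.\label{eq:con2}
\end{align}
As $q_0$ is increasing, \eqref{eq:con2} confines $q(\theta_i)$ to a compact
interval and determines the delays $b=b(q)$. The paths $q$ and $Q_{b(q)}$ agree
at $\theta_0,\dots,\theta_{M+1}$. We minimize over $X$ the action
\begin{equation}\label{eq:A}
\cA(\f,q):=\int_{\tau_1}^{\tau_2}\Big(\frac{|\dot\f|^2}{2}+\frac{\dot q^2}{2}
+1-\cos q-\mu f-\mu^2\widetilde f\Big)dt
+\om_0\cdot\f(\tau_1)-\om_m\cdot\f(\tau_2).
\end{equation}

\begin{lemma}\label{lem:min}
$\cA$ attains its minimum on $X$. If a minimizer satisfies all the inequalities
in \eqref{eq:con1} and \eqref{eq:con2} strictly, then it solves
\eqref{eq:motion}, with $\dot\f(\tau_1)=\om_0$ and $\dot\f(\tau_2)=\om_m$.
\end{lemma}

\begin{proof}
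The set $X$ contains $(\of,Q_0)$ and is weakly closed. The potential and the
boundary terms are bounded on $X$, so a minimizing sequence is bounded in $H^1$.
A subsequence converges weakly and uniformly, and its limit is a minimizer by
lower semicontinuity. If the inequalities are strict, every small variation with
$q(\tau_1)$ and $q(\tau_2)$ fixed stays in $X$. This gives the Euler--Lagrange
equations \eqref{eq:motion} and, since the ends of $\f$ are free, the two natural
boundary conditions.
\end{proof}

To separate the pendulum from the rotators we use the identity
\begin{equation}\label{eq:square}
\tfrac12\dot q^2+1-\cos q=\tfrac12e_q^2+V(q)\,\dot q .
\end{equation}
On $X$ the integral of the last term is the constant $\int_0^{2\pi M}V=8M$. Hence
\begin{equation}\label{eq:split}
\cA(\f,q)=8M+\cR(\f)+\sum_{i=0}^M\cP_i(\f,q),
\end{equation}
where
\begin{align*}
\cR(\f)&:=\int_{\tau_1}^{\tau_2}\Big(\tfrac12|\dot\f|^2-\mu f(\f,0,t)\Big)dt
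+\om_0\cdot\f(\tau_1)-\om_m\cdot\f(\tau_2),\\
\cP_i(\f,q)&:=\int_{J_i}\Big(\tfrac12e_q^2-\mu g(\f,q,t)
-\mu^2\widetilde f(\f,q,t)\Big)dt .
\end{align*}

\section{The approximation of the action functional}\label{sec:approx}

We first show that, whatever the rotators do, the pendulum gains almost nothing
by leaving $Q_b$.

\begin{lemma}\label{lem:pend}
Let $\f$ be continuous, $b\in[-1,1]^M$, and let $q\in H^1(J_i)$ agree with $Q_b$
at both ends of $J_i$. Then
\[
\cP_i(\f,q)\ge-\mu\int_{J_i}g(\f,Q_b,t)\,dt-o(\mu),\qquad
\cP_i(\f,Q_b)=-\mu\int_{J_i}g(\f,Q_b,t)\,dt+o(\mu).
\]
\end{lemma}

\begin{proof}
The term containing $\widetilde f$ is at most
$2\mu^2S\max|\widetilde f|=o(\mu)$ in absolute value. Together with
\eqref{eq:sigma}, this proves the second formula.

For the first, put $Q:=Q_b$, $\varepsilon:=\int_{J_i}|e_q|$, $R:=\Lambda/8$ and
$J':=[\theta_i+R,\theta_{i+1}-R]$. Within distance $R$ of either end $\theta$ of
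$J_i$ we have $\dot Q=V(Q)$. (Near $\tau_1$ and $\tau_2$, $Q$ is a constant in
$2\pi\Z$.) Since $q(\theta)=Q(\theta)$ and $V$ is $1$-Lipschitz, Gronwall's lemma
gives
\begin{equation}\label{eq:gron}
|q(t)-Q(t)|\le\varepsilon\,e^{|t-\theta|}\qquad
\text{for } t\in J_i,\ |t-\theta|\le R .
\end{equation}
On $J'$ we have $\int_{J'}(|\dot Q|+V(Q))\le Ce^{-R}$ by \eqref{eq:sigma}. Using
\eqref{eq:gron} at the two ends of $J'$, we get
\[
\int_{J'}V(q)=\int_{J'}\dot q-\int_{J'}e_q
\le\int_{J'}\dot Q+2e^R\varepsilon+\varepsilon\le Ce^{-R}+3e^R\varepsilon .
\]
Now apply \eqref{eq:g} on $J'$, and \eqref{eq:gron} with $|\partial_qg|\le C$ on
$J_i\setminus J'$. Since $\varepsilon^2\le2S\int_{J_i}e_q^2$, we obtain
\[
\mu\int_{J_i}|g(\f,q,t)-g(\f,Q,t)|\,dt\le C\mu\,(e^{-R}+e^R\varepsilon)
\le\frac12\int_{J_i}e_q^2+C\mu e^{-R}+C\mu^2e^{2R}S .
\]
The last two terms equal $C\mu^{9/8}$ and $C\mu^{7/4}S$, and both are $o(\mu)$ by
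\eqref{eq:scales}.
\end{proof}

This suggests replacing $\cA$ by the explicit functional
\[
\cB(\f,b):=\cR(\f)-\mu\int_{\tau_1}^{\tau_2}g(\f,Q_b,t)\,dt
=\cR(\f)+\mu\sum_{i=1}^M\cM_i(\f,b_i),
\]
where
\[
\cM_i(\f,b_i):=-\int_{U_i}g\big(\f(t),\sigma(t-\theta_i-b_i),t\big)\,dt .
\]
A minimizer of $\cA$ almost minimizes $\cB$ under local changes.

\begin{lemma}\label{lem:comp}
Let $(\f,q)$ minimize $\cA$ on $X$ and let $b=b(q)$. Let $b'\in[-1,1]^M$ and
$(\f',Q_{b'})\in X$. Suppose that $\f'=\f$ and $Q_{b'}=Q_b$ outside a union $J$
of $n$ consecutive intervals $J_i$. Then
\[
\cB(\f,b)\le\cB(\f',b')+n\,o(\mu).
\]
\end{lemma}

\begin{proof}
Let $q'$ be equal to $Q_{b'}$ on $J$ and to $q$ elsewhere. At the ends of $J$ we
have $Q_{b'}=Q_b=q$, so $(\f',q')\in X$. By \eqref{eq:split} and Lemma
\ref{lem:pend},
\begin{align*}
0\le\cA(\f',q')-\cA(\f,q)
&=\cR(\f')-\cR(\f)+\sum_{J_i\subset J}\big(\cP_i(\f',Q_{b'})-\cP_i(\f,q)\big)\\
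&\le\cB(\f',b')-\cB(\f,b)+n\,o(\mu).\qedhere
\end{align*}
\end{proof}

It remains to estimate the two parts of $\cB$. All the loops of a packet see
nearly the same well.

\begin{lemma}\label{lem:meln}
Let $\f$ be continuous, $i\in P_j$, $|b|\le1$ and $c\in\R^d$. Then
$|\cM_i(\f,b)|+|G_j(b,c)|\le C$ and
\[
|\cM_i(\f,b)-G_j(b,c)|\le C\Big(\delta+\max_{W_j}|\f-\of_j-c|\Big).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:g} and the integrability of $V(\sigma)$
and $V(q_0)$. For the second, substitute $t=\theta_i+b+s$ in $\cM_i$. By
\eqref{eq:return}, modulo $2\pi$ the time $t$ equals $\theta^{\om_j}+b+s$, and
for $t\in U_i$ the angle $\f(t)$ differs from $\f^{\om_j}+\om_jb+c+\om_js$ by at
most $\delta+\max_{W_j}|\f-\of_j-c|$. By \eqref{eq:g} and \eqref{eq:sigma},
replacing $\f(t)$ with the latter angle changes the integral by at most $C$ times
this quantity. The integrand vanishes for $|s|\ge\Lambda$, so we may then
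integrate over $\R$. Finally, replacing $\sigma$ with $q_0$ changes the integral
by at most $C\mu\le C\delta$ and turns it into $G_j(b,c)$.
\end{proof}

Let $Z_j$ be the closed interval made of $W_j$ and the adjacent gaps (there is
only one if $j=0$ or $j=m$). Its length lies between $S/2$ and $3S$. Put
\[
E_j(\f):=\int_{Z_j}|\dot\f-\om_j|^2\,dt .
\]

\begin{lemma}\label{lem:rot}
If $\f,\f'\in H^1([\tau_1,\tau_2];\R^d)$ agree outside $Z_j$, then
\[
\cR(\f')-\cR(\f)\le E_j(\f')-\tfrac14E_j(\f)+C/S .
\]
\end{lemma}

\begin{proof}
On $Z_j$ write
$\frac12|\dot\f|^2=\frac12|\dot\f-\om_j|^2+\om_j\cdot\dot\f-\frac12|\om_j|^2$.
The sum of $\int_{Z_j}\om_j\cdot\dot\f$ and the boundary terms of $\cR$ is the
same for $\f$ and $\f'$. Indeed, the two paths agree at the ends of $Z_j$, except
possibly at $\tau_1$ when $j=0$ and at $\tau_2$ when $j=m$, and there the
boundary terms cancel the contribution of the integral.

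To treat the potential, let
\[
F(\f,t):=\sum_{0<|(n,l)|\le N}
\frac{f_{n,l}(0)}{{\rm i}(n\cdot\om_j+l)}\,e^{{\rm i}(n\cdot\f+lt)} .
\]
By \eqref{eq:nonres}, $\mu(|F|+|\partial_\f F|)\le C/S$. Along any path,
\[
f(\f,0,t)-f_{0,0}(0)=\frac{d}{dt}F(\f,t)-\partial_\f F(\f,t)\cdot(\dot\f-\om_j).
\]
Therefore
\[
\mu\,\Big|\int_{Z_j}\big(f(\f,0,t)-f_{0,0}(0)\big)dt\Big|
\le\frac CS+\frac CS\sqrt{3S\,E_j(\f)}\le\frac14E_j(\f)+\frac CS ,
\]
and the same holds for $\f'$. The lemma follows.
\end{proof}

\section{The diffusion orbit}\label{sec:orbit}

Let $(\f,q)$ minimize $\cA$ on $X$, and let $b=b(q)$. We compare it with two
competitors. In the first a whole packet is moved to the centre of its well. In
the second the delay of a single loop is set to zero.

\begin{lemma}\label{lem:key}
There is a constant $C_1$, depending only on $f$ and $d$, such that the following
holds for $0\le j\le m$. We have $E_j(\f)\le C_1k\mu$, and every value $c$ taken
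by $\f-\of_j$ on $W_j$ satisfies
\begin{align}
\frac1k\sum_{i\in P_j}G_j(b_i,c)&\le G_j(0,0)+C_1\sqrt\delta,\label{eq:key1}\\
G_j(b_i,c)&\le G_j(0,c)+C_1\sqrt\delta\qquad\text{for all } i\in P_j.
\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
{\it Moving a packet.} Let $\f'$ be the continuous path equal to $\f$ outside
$Z_j$, equal to $\of_j$ on $W_j$, and affine on the gaps adjacent to $W_j$. Let
$b_i'=0$ for $i\in P_j$ and $b_i'=b_i$ otherwise. Then $(\f',Q_{b'})\in X$. The
outer end of each of these gaps belongs to $W_{j-1}$ or $W_{j+1}$, so
$|\f-\of_j|\le C$ there, by \eqref{eq:con1} and \eqref{eq:lines}. As the gaps
have length at least $S/2$, it follows that $E_j(\f')\le C/S$.

Apply Lemma \ref{lem:comp} on the union of the $k+1$ intervals $J_i$ that have an
end in the $j$-th packet; this union contains $Z_j$. The terms $\cM_i$ with
$i\notin P_j$ do not change, so Lemma \ref{lem:rot} gives
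\[
\tfrac14E_j(\f)+\mu\sum_{i\in P_j}\cM_i(\f,b_i)
\le\mu\sum_{i\in P_j}\cM_i(\of_j,0)+\frac CS+(k+1)\,o(\mu).
\]
By Lemma \ref{lem:meln} and $1/S=\delta k\mu$, this implies
\begin{equation}\label{eq:main}
\tfrac14E_j(\f)+\mu\sum_{i\in P_j}\cM_i(\f,b_i)\le k\mu\,\big(G_j(0,0)+C\delta\big).
\end{equation}
Since $\cM_i$ and $G_j$ are bounded, $E_j(\f)\le Ck\mu$. Hence the packet is
almost rigid: if $c$ is a value of $\f-\of_j$ on $W_j$, the Cauchy--Schwarz
inequality and \eqref{eq:scales} give
\[
\max_{W_j}|\f-\of_j-c|\le\sqrt{\ell\,E_j(\f)}\le C\sqrt{k\mu\,\ell}\le C\sqrt\delta .
\]
Lemma \ref{lem:meln} now shows that
\begin{equation}\label{eq:rigid}
|\cM_i(\f,x)-G_j(x,c)|\le C\sqrt\delta\qquad\text{for } i\in P_j,\ |x|\le1 .
\end{equation}
Inserting \eqref{eq:rigid} in \eqref{eq:main} proves \eqref{eq:key1}.

{\it Moving one loop.} Fix $i\in P_j$. Keep $\f'=\f$, and let $b'$ be obtained
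from $b$ by replacing $b_i$ with $0$. Lemma \ref{lem:comp}, applied on
$J_{i-1}\cup J_i$, gives $\cM_i(\f,b_i)\le\cM_i(\f,0)+o(1)$. By \eqref{eq:rigid}
this proves \eqref{eq:key2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta\in(0,1/2]$ such that $C_1\sqrt\delta\le\kappa$. It depends only on
$K$ and $f$. By \eqref{eq:scales}, the hypothesis
$\beta\ge C_*\sqrt{\mu|\ln\mu|}$ implies \eqref{eq:nonres} if $C_*=C_*(K,f)$ is
large enough, so the preceding lemmas apply.

If equality held in \eqref{eq:con1} at some time, \eqref{eq:key1} would hold with
$|c|=r_j$, contradicting \eqref{eq:well1}. If $|b_i|=a_j$ for some $i\in P_j$,
then \eqref{eq:key2} would contradict \eqref{eq:well2}. So all the constraints
are strict. By Lemma \ref{lem:min}, $(\f,q)$ solves \eqref{eq:motion}, and
$I=\dot\f$ satisfies $I(\tau_1)=\gamma(0)$ and $I(\tau_2)=\gamma(L)$. The bound
on $\tau_2-\tau_1$ follows from \eqref{eq:time} and \eqref{eq:scales}.

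Finally, since $E_j(\f)\le C_1k\mu=C_1/(\delta S)$ and $Z_j$ has length at least
$S/2$, there is a time in $Z_j$ at which $|I-\om_j|\le C/(\sqrt\delta\,S)$. By
\eqref{eq:motion}, $|\dot I|\le C\mu$. Thus, on the whole of $Z_j$,
\[
|I-\om_j|\le\frac{C}{\sqrt\delta\,S}+C\mu S\le C_*\sqrt{\mu|\ln\mu|}
\]
if $C_*$ is large enough. The intervals $Z_j$ cover $[\tau_1,\tau_2]$, and the
proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BBB}]
Parametrize $\gamma$ by arc length and let $K$ be its image. A non-degenerate
local minimum is strict, and $\min_K\beta>0$. Theorem \ref{thm:main} therefore
applies as soon as $\mu\le\mu_*$ and
$C_*\sqrt{\mu|\ln\mu|}<\min\{\eta,\min_K\beta\}$. It gives the conclusion with
$C(\gamma)=C_*({\rm length}(\gamma)+1)$, which depends neither on $\eta$ nor on
$\widetilde f$.
\end{proof}

\begin{remark}
The polynomial form of $f$ and the condition on $\beta$ are used only in Lemma
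\ref{lem:rot}, and only for the function $f(\f,0,t)$. If this function vanishes,
as in Arnold's example, one can take $F=0$. Theorem \ref{thm:main} then holds for
any smooth $f$ and with no condition on $\beta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arn} V.\,I. Arnold, {\it Instability of dynamical systems with several
degrees of freedom}, Soviet Math. Dokl. 5 (1964), 581--585.

\bibitem{Be1} P. Bernard, {\it Perturbation d'un hamiltonien partiellement
hyperbolique}, C. R. Acad. Sci. Paris S\'er. I 323 (1996), 189--194;
arXiv:0807.1600.

\bibitem{Be2} P. Bernard, {\it Arnold's diffusion: from the a priori unstable to
the a priori stable case}, Proceedings of the International Congress of
Mathematicians, Hyderabad, 2010; arXiv:1203.2893.

\bibitem{BBB} M. Berti, L. Biasco and P. Bolle, {\it Drift in phase space: a new
variational mechanism with optimal diffusion time}, J. Math. Pures Appl. 82
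(2003), 613--664. Theorem numbers refer to arXiv:math/0205307.

\bibitem{BB} M. Berti and P. Bolle, {\it A functional analysis approach to Arnold
diffusion}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 395--450.

\bibitem{Bs} U. Bessi, {\it An approach to Arnold's diffusion through the
calculus of variations}, Nonlinear Anal. 26 (1996), 1115--1135.

\bibitem{BCV} U. Bessi, L. Chierchia and E. Valdinoci, {\it Upper bounds on
Arnold diffusion times via Mather theory}, J. Math. Pures Appl. 80 (2001),
105--129.

\bibitem{Bo} E.\,B. Bogomol'nyi, {\it The stability of classical solutions},
Soviet J. Nuclear Phys. 24 (1976), 449--454.

\bibitem{CG} L. Chierchia and G. Gallavotti, {\it Drift and diffusion in phase
space}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 1--144.

\bibitem{DT} M. Davletshin and D. Treschev, {\it Arnold diffusion in
multidimensional a priori unstable Hamiltonian systems}, arXiv:1807.07832.

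\bibitem{GLS} M. Gidea, R. de la Llave and T. M-Seara, {\it A general mechanism
of diffusion in Hamiltonian systems: qualitative results}, Comm. Pure Appl. Math.
73 (2020), 150--209.

\bibitem{Lo} P. Lochak, {\it Arnold diffusion; a compendium of remarks and
questions}, in Hamiltonian Systems with Three or More Degrees of Freedom
(S'Agar\'o, 1995), Kluwer, 1999.

\bibitem{Ma} J.\,N. Mather, {\it Variational construction of connecting orbits},
Ann. Inst. Fourier 43 (1993), 1349--1386.

\bibitem{Tr1} D. Treschev, {\it Evolution of slow variables in a priori unstable
Hamiltonian systems}, Nonlinearity 17 (2004), 1803--1841.

\bibitem{Tr2} D. Treschev, {\it Arnold diffusion far from strong resonances in
multidimensional a priori unstable Hamiltonian systems}, Nonlinearity 25 (2012),
2717--2757.

\end{thebibliography}

\end{document}
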